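\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ch}{\mathrm{ch}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Chern Number Inequalities for Generalised Monge-Amp\`ere Equations on Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove inequalities for the higher Chern characters of a holomorphic vector bundle which carries a positive solution of the Monge-Amp\`ere, $\sigma_k$, $J$ or dHYM equation. They hold in every rank and dimension, and answer a question of Pingali. For the dHYM equation on a threefold we obtain a Bayer-Macr\`i-Stellari type inequality with the optimal constant, the support property, and the Collins-Xie-Yau inequality in arbitrary rank. Bogomolov's inequality for the $\sigma_2$ equation needs only a weaker positivity, which expresses ellipticity. In contrast, our main dHYM inequality can fail under this weaker condition in every dimension at least three.
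\end{abstract}

\section{Introduction}

Among the first applications of Yau's solution of the Calabi conjecture was a Chern number inequality \cite{Yau}. On a compact K\"ahler-Einstein manifold, the Einstein equation turns the Chern-Weil form of $(2(n+1)c_2-nc_1^2)\cdot\omega^{n-2}$ into a sum of squares. Thus a differential equation, used at one point at a time, restricts the topology.

The same happens for vector bundles. L\"ubke \cite{Lubke} showed that a Hermitian-Einstein bundle of rank $r$ satisfies
\begin{equation}\label{bog}
\big(2rc_2-(r-1)c_1^2\big)\cdot\omega^{n-2}\ge0.
\end{equation}
Combined with the Donaldson-Uhlenbeck-Yau theorem (\cite{Donaldson}, \cite{UY}), this gives Bogomolov's inequality for stable bundles. The Hermitian-Einstein equation is linear in the curvature, and the argument sees only $c_1$ and $c_2$. Inequalities for $\ch_3$ are much harder to find. Conjectural ones are the basis of the approach of Bayer-Macr\`i-Toda \cite{BMT} and Bayer-Macr\`i-Stellari \cite{BMS} to stability conditions on threefolds.

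Pingali \cite[Section 1]{Pingali} asked for differential equations on vector bundles whose solvability implies inequalities for the higher Chern classes, and he introduced the vector bundle Monge-Amp\`ere equation for this purpose (see also \cite[Section 1]{BP}). His model was a theorem of Collins-Xie-Yau \cite[Proposition 3.3]{CXY}: a line bundle on a threefold which solves the supercritical deformed Hermitian-Yang-Mills equation satisfies
\begin{equation}\label{cxy}
(\omega^3\cdot\ch_0)\,\ch_3<3(\omega\cdot\ch_2)(\omega^2\cdot\ch_1).
\end{equation}
Han-Jin \cite{HJ} treated line bundles on fourfolds. In higher rank, Pingali \cite[Theorem 1.2]{Pingali} proved \eqref{bog} for positive solutions on rank two bundles over surfaces, and Keller-Scarpa \cite{KS} carried this over to the $Z$-critical equations in the same rank and dimension. To our knowledge, no inequality involving $\ch_3$ has been derived from these equations when the rank exceeds one.

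The proofs for line bundles diagonalise the curvature, which is impossible in higher rank. Chen-Ghosh \cite{CG} recently showed that this is a real difficulty. They studied the equations at a single point, by evaluating the linearisation on well chosen endomorphism valued forms. In degree two, they found that the equation prevents a certain Hermitian matrix from acquiring a kernel, so that ellipticity is preserved. In degree at least three, they used curvature tensors built from elementary matrices to join the trivial solution to a non-elliptic one.

We answer Pingali's question by an argument which is also pointwise. The main ingredient is the choice of test forms: we contract the curvature itself with tangent vectors. Because of the equation, the linearisation can be computed exactly on these forms, and the result is a Chern-Weil form. The degree two argument of \cite{CG} gives two further inequalities. Their elementary matrices, which also describe the curvature of $T\mathbb P^n$, show that our dHYM inequality is sharp.

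Let us fix the notation. Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n\ge2$, $B$ is a closed real $(1,1)$-form (possibly zero), and $(E,H)$ is a Hermitian holomorphic bundle of rank $r\geq1$ with Chern curvature $F_H$. We put $\ch^B=e^{-B}\ch(E)$ and
\[
\Theta=\frac{\I}{2\pi}F_H-B\,\Id,\qquad a_k=\int_X\Tr\Theta^k\wedge\omega^{n-k}=k!\,\omega^{n-k}\cdot\ch_k^B.
\]
Given a volume form $\eta$, the vector bundle Monge-Amp\`ere (vbMA) equation \cite{Pingali} and the $\sigma_k$ equation \cite{ZZ} are
\[
\Theta^n=\eta\,\Id\qquad\text{and}\qquad\Theta^k\wedge\omega^{n-k}=\eta\,\Id.
\]
When $a_{n-1},a_n>0$, the vector bundle $J$-equation \cite{Takahashi} is
\[
c\,\Theta^n-\Theta^{n-1}\wedge\omega=0,\qquad c=a_{n-1}/a_n.
\]
Finally, let $G=\omega\Id+\I\Theta$ and suppose that $Z=\int_X\Tr G^n=|Z|e^{\I\theta}$ is not zero. The deformed Hermitian-Yang-Mills (dHYM) equation \cite{CY} is
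\[
\Im\big(e^{-\I\theta}G^n\big)=0.
\]
The linearisation of each equation defines a Hermitian form on the endomorphism valued $(1,0)$-forms (see section \ref{prelim}). We say that \emph{condition $Z$} holds if this form is positive definite. This is the standard positivity assumption of the subject, namely the MA-positivity of \cite{Pingali} and the $Z$-positivity of \cite{DMS} and \cite{KS}. The weaker \emph{condition $E$} of \cite{CG} asks for positivity only on decomposable forms, and it implies ellipticity.

We can now state our results.

\begin{thm}\label{thmvbma}
If $H$ solves the vbMA equation and satisfies condition $Z$, then
\[
\ch_1^B\cdot\ch_{n-1}^B\ge nr\,\ch_n^B,
\]
with equality if and only if $H$ is projectively flat.
\end{thm}

\begin{remark}
For $n=2$ this is \eqref{bog}. For $n=3$ and $B=0$ it reads
\[
3r\,c_3\le(3r-2)c_1c_2-(r-1)c_1^3.
\]
\end{remark}

\begin{thm}\label{thmsigmaj}
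Suppose that $H$ satisfies condition $Z$ for the equation in question.
\begin{enumerate}
\item If $H$ solves the $\sigma_k$ equation with $1\le k<n$ and $\eta$ a constant multiple of $\omega^n$, then $a_{k-1}>0$ and
\[
(n-k)a_{k+1}\le n\frac{a_1a_k}{a_0}-k\frac{a_k^2}{a_{k-1}}.
\]
\item If $H$ solves the $J$-equation, then $a_{n-2}a_n\le a_{n-1}^2$.
\end{enumerate}
In both cases equality holds if and only if $\Theta=\lambda\omega\Id$ for a constant $\lambda$.
\end{thm}

For the dHYM equation we split $Z=Z_0+\I Z_1$ into the Chern numbers
\[
Z_0=\int_X\Tr G^{n-1}\wedge\omega,\qquad Z_1=\int_X\Tr\big(G^{n-1}\wedge\Theta\big).
\]
When $n=3$ we also write $\overline\Delta=a_1^2-a_0a_2$ and $\overline\nabla=a_2^2-a_1a_3$.

\begin{thm}\label{thmdhym}
If $H$ solves the dHYM equation, with any phase, and satisfies condition $Z$, then
\begin{equation}\label{main}
\Im\big(Z_0\overline{Z_1}\big)\ge0,
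\end{equation}
with equality if and only if $\Theta=\lambda\omega\Id$ for a constant $\lambda$. On a threefold, \eqref{main} says that $\overline\Delta+\overline\nabla\ge0$, that is,
\begin{equation}\label{bms}
(\omega^2\cdot\ch_1^B)^2-2r\omega^3\,(\omega\cdot\ch_2^B)+4(\omega\cdot\ch_2^B)^2-6(\omega^2\cdot\ch_1^B)\,\ch_3^B\ge0.
\end{equation}
\end{thm}

\begin{remark}\label{rembmt}
If $[\omega]=\alpha A$ and $[B]=\beta A$ for an ample class $A$, then \eqref{bms} is the inequality of \cite[Conjecture 4.1]{BMS} with parameters $(\alpha,\beta)$. If $\omega\cdot\ch_2^B=r\omega^3/6$ and $\omega^2\cdot\ch_1^B>0$, it gives
\[
\ch_3^B<\tfrac16\,\omega^2\cdot\ch_1^B.
\]
The constant in \cite[Conjecture 3.2.7]{BMT}, which is the one needed to construct a stability condition, is $\frac12$. The stronger \cite[Conjecture 1.3.1]{BMT} has $\frac1{18}$ and corresponds to $\frac13\overline\Delta+\overline\nabla\ge0$. This stronger form is false in our setting, by theorem \ref{thmsharp} and remark \ref{remeighteen}. Our hypothesis is the existence of a metric. We make no claim about all tilt-stable objects, for which the conjecture of \cite{BMS} can fail \cite{Schmidt}.
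\end{remark}

Bridgeland semistable objects are required to satisfy the support property $\|\ch\|\le C|Z|$ of Kontsevich-Soibelman \cite{KoSo}. If dHYM metrics are to describe such objects, they should satisfy it as well.

\begin{thm}\label{thmsupport}
\begin{enumerate}
\item Let $n=3$ and fix a norm on $H^*(X,\mathbb R)$. There is a constant $C$, depending only on $X$, $\omega$, $B$ and the norm, such that every bundle with a dHYM metric satisfying condition $Z$ has
\[
\|\ch(E)\|\le C|Z|\qquad\text{and}\qquad r\int_X\omega^3\le|Z|.
\]
In particular, only finitely many Chern characters of such bundles have $|Z|$ below a given bound.
\item Let $n$ be arbitrary. If for every $t\ge1$ the bundle $E$ has a dHYM metric for $t\omega$ satisfying condition $Z$, then $a_0\le|Z|$ and $|a_k|\le C_n|Z|$ for all $k$, where $C_n$ depends only on $n$.
\end{enumerate}
\end{thm}

The last two theorems describe what remains true under condition $E$.

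\begin{thm}\label{thmE}
Suppose that $H$ satisfies condition $E$ for the equation in question.
\begin{enumerate}
\item If $H$ solves the $\sigma_2$ equation, with any volume form, then \eqref{bog} holds, with equality if and only if $H$ is projectively flat.
\item If $n=3$ and $H$ solves the dHYM equation with $\cos\theta<0$, then $\Lambda_\omega\Theta$ is invertible at every point. If it is positive, then $\ch^B$ satisfies the Collins-Xie-Yau inequality \eqref{cxy}.
\end{enumerate}
\end{thm}

\begin{remark}
For $n=2$, the first part extends Pingali's inequality to every rank. In the second part, the conditions $\cos\theta<0$ and $\Lambda_\omega\Theta>0$ replace the supercritical phase condition, and they hold for supercritical line bundles. By the invertibility statement, $\Lambda_\omega\Theta>0$ is preserved along any path of solutions which satisfy condition $E$ and $\cos\theta<0$.
\end{remark}

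\begin{thm}\label{thmsharp}
Let $n\ge3$, $E=T\mathbb P^n$, $B=\frac12\omega_{FS}$ and $\omega=t\omega_{FS}$, where $\omega_{FS}\in c_1(\mathcal O(1))$ is the Fubini-Study form. Put $t_n=\frac12\cot\frac{\pi}{2n-2}$. The Fubini-Study metric solves the dHYM equation for all $t>0$, and the following hold.
\begin{enumerate}
\item Condition $Z$ holds for $t>t_n$.
\item For some $\epsilon>0$, condition $E$ holds for all $t>t_n-\epsilon$, while \eqref{main} fails for $t_n-\epsilon<t<t_n$.
\item If $n=3$ and $K<1$, then $K\overline\Delta+\overline\nabla<0$ for some $t>t_3$.
\end{enumerate}
\end{thm}

So condition $Z$ cannot be weakened to condition $E$ in theorem \ref{thmdhym}, even for solutions joined to the large volume limit by a path of elliptic solutions. Moreover, the coefficient of $\overline\Delta$ cannot be lowered.

Section \ref{prelim} contains the definitions and the basic identity. Theorems \ref{thmvbma}, \ref{thmsigmaj} and \ref{thmdhym} are proved in sections \ref{secvbma}, \ref{secsigma} and \ref{secdhym}. Section \ref{secsupport} deals with theorem \ref{thmsupport}, section \ref{secE} with theorem \ref{thmE}, and section \ref{seccounter} with theorem \ref{thmsharp}.

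\section{Preliminaries}\label{prelim}

The adjoint of an endomorphism valued form is defined by $(g\otimes\alpha)^*=g^*\otimes\bar\alpha$. Thus $\Theta^*=\Theta$. We compare self-adjoint forms of top degree by dividing by a volume form. For a real polynomial $p=\sum p_lx^l$ of degree at most $m$, put
\[
[p]_m=\sum_lp_l\,\Theta^l\wedge\omega^{m-l}.
\]
Then $[p]_m\wedge[q]_{m'}=[pq]_{m+m'}$. If $\deg p\le n$, we have the Chern number
\[
\langle p\rangle=\int_X\Tr[p]_n=\sum_lp_la_l.
\]
The $\sigma_k$ equation with $\eta=c\,\omega^n$, the $J$-equation and the dHYM equation all have the form $[P]_n=0$, where $P$ is respectively
\[
x^k-c,\qquad cx^n-x^{n-1},\qquad\Im\big(e^{-\I\theta}(1+\I x)^n\big).
\]
Equations of this shape, with more general coefficients, are called $P$-critical in \cite{DNST}.

Let $P=\sum p_lx^l$ have degree at most $n$. For endomorphism valued $(1,0)$-forms $\xi,\zeta$ at a point, define
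\[
L(\xi)=\sum_lp_l\sum_{j=0}^{l-1}\Theta^j\wedge\xi\wedge\Theta^{l-1-j}\wedge\omega^{n-l},\qquad Q(\xi,\zeta)=\I\Tr\big(L(\xi)\wedge\zeta^*\big).
\]
Taking adjoints and using the cyclicity of the trace, we see that $Q$ is Hermitian. We write $Q(\xi)=Q(\xi,\xi)$. The constant term of $P$ plays no role here, so for the vbMA and $\sigma_k$ equations with a general volume form we use $P=x^n$ and $P=x^k$.

\medskip
\noindent\textbf{Condition $Z$:} At every point, $Q(\xi)>0$ for all $\xi\ne0$.

\medskip
\noindent\textbf{Condition $E$:} At every point, $Q(\alpha\otimes g)>0$ for every $(1,0)$-form $\alpha\neq0$ and every endomorphism $g\ne0$.

\begin{remark}
A dHYM metric on a line bundle always satisfies condition $Z$. Indeed, $m=e^{-\I\theta}G^n$ is real, nowhere zero and has positive integral, so $m>0$. In unitary coordinates where $\Theta$ is diagonal with entries $\lambda_k$, the form $Q$ is diagonal with entries $m/(1+\lambda_k^2)$. In higher rank, slope stable bundles have dHYM metrics satisfying condition $Z$ near the large volume limit \cite{DMS}.
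\end{remark}

Given coordinates at a point, put $e_k=\I dz^k\wedge d\bar z^k$, and let $\iota_k$ be $\I$ times the interior product with $\partial/\partial\bar z^k$. This is an antiderivation of the algebra of endomorphism valued forms. We abbreviate $dz^k\otimes\Id$ to $dz^k$. If $\Phi=\I\sum\Phi_{j\bar k}dz^j\wedge d\bar z^k$ is self-adjoint, that is $\Phi_{j\bar k}^*=\Phi_{k\bar j}$, then
\begin{equation}\label{sum}
\iota_k\Phi=\sum_j\Phi_{j\bar k}dz^j\qquad\text{and}\qquad\sum_k\I dz^k\wedge(\iota_k\Phi)^*=\Phi.
\end{equation}
The coordinates are called unitary if $\omega=\sum e_k$ at the point. In that case $\iota_k\omega=dz^k$.

The following lemma is the heart of the paper. It needs no positivity.

\begin{lem}\label{key}
Suppose that $[P]_n=0$ at a point. In unitary coordinates,
\begin{equation}\label{Lformula}
L(dz^k)=dz^k\wedge[P']_{n-1},\qquad L(\iota_k\Theta)=dz^k\wedge[xP'-nP]_{n-1}.
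\end{equation}
Consequently,
\begin{gather*}
\sum_kQ(dz^k)=\Tr[P']_n,\qquad\sum_kQ(dz^k,\iota_k\Theta)=\Tr[xP']_n,\\
\sum_kQ(\iota_k\Theta)=\Tr[x^2P'-nxP]_n.
\end{gather*}
\end{lem}

\begin{proof}
Note that $xP'-nP=\sum(l-n)p_lx^l$ has degree at most $n-1$. The first formula in \eqref{Lformula} holds because $dz^k$ commutes with $\Theta$. For the second, we apply $\iota_k$ to the equation:
\[
0=\iota_k\sum_lp_l\,\Theta^l\wedge\omega^{n-l}=L(\iota_k\Theta)+dz^k\wedge\sum_l(n-l)p_l\,\Theta^l\wedge\omega^{n-l-1}.
\]
Now let $q$ be a polynomial of degree at most $n-1$ and let $\Phi$ be self-adjoint. By \eqref{sum},
\[
\sum_k\I\Tr\big(dz^k\wedge[q]_{n-1}\wedge(\iota_k\Phi)^*\big)=\Tr\big([q]_{n-1}\wedge\Phi\big).
\]
The three sums are the cases $(q,\Phi)=(P',\omega\Id)$, $(P',\Theta)$ and $(xP'-nP,\Theta)$.
\end{proof}

To a solution of $[P]_n=0$ on $X$ we attach the matrix of Chern numbers
\[
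M=\begin{bmatrix}\langle P'\rangle&\langle xP'\rangle\\ \langle xP'\rangle&\langle x^2P'-nxP\rangle\end{bmatrix}.
\]

\begin{lem}\label{general}
If $H$ solves $[P]_n=0$ and satisfies condition $Z$, then $\langle P'\rangle>0$ and $\det M\ge0$. Moreover, $\det M=0$ if and only if $\Theta=\lambda\omega\Id$ for a constant $\lambda$.
\end{lem}

\begin{proof}
By lemma \ref{key}, $\Tr[P']_n>0$, and for every real number $\lambda$ we have
\[
\int_X\sum_kQ\big(\iota_k(\Theta-\lambda\omega\Id)\big)=\lambda^2\langle P'\rangle-2\lambda\langle xP'\rangle+\langle x^2P'-nxP\rangle.
\]
The left side is non-negative, and it vanishes exactly when $\Theta=\lambda\omega\Id$ on $X$. The right side is a quadratic polynomial in $\lambda$ with discriminant $-4\det M$. The lemma follows.
\end{proof}

When $P$ has degree one, this is a version of L\"ubke's computation.

\section{The Inequality for the vbMA Equation}\label{secvbma}

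Here the volume form is arbitrary, so lemma \ref{general} does not apply directly. On the other hand, $\omega$ does not occur in the equation, and we are free to choose the coordinates.

\begin{lem}\label{dual}
Suppose that $\Theta^n=\eta\,\Id$. In any coordinates, and for any $\zeta=\sum\zeta_jdz^j$,
\[
Q(\iota_k\Theta,\zeta)=\Tr(\zeta_k^*)\,\eta.
\]
If condition $Z$ holds, then $\chi=\frac1r\Tr\Theta$ is a positive $(1,1)$-form.
\end{lem}

\begin{proof}
Applying $\iota_k$ to the equation gives $L(\iota_k\Theta)=(\iota_k\eta)\Id$. Applying it to the trivial identity $\eta\wedge\zeta^*=0$ gives $\I\,\iota_k\eta\wedge\zeta^*=\zeta_k^*\,\eta$. This proves the formula.

Since $\iota_1\eta\ne0$, we have $\iota_1\Theta\ne0$. Under condition $Z$ it follows that
\[
\Tr(\Theta_{1\bar1})\,\eta=Q(\iota_1\Theta)>0.
\]
Every non-zero $(1,0)$-vector equals $\partial/\partial z^1$ in some coordinates, so $\chi>0$.
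\end{proof}

\begin{proof}[Proof of theorem \ref{thmvbma}]
Choose coordinates with $\chi=\sum e_k$ at the given point, and let $\Phi=\Theta-\chi\Id$. The coefficients of $\iota_k\Phi=\iota_k\Theta-dz^k$ are trace-free, so $Q(\iota_k\Theta,\iota_k\Phi)=0$ by lemma \ref{dual}. Using $L(dz^k)=n\,dz^k\wedge\Theta^{n-1}$ and \eqref{sum}, we get
\begin{align*}
0\le\sum_kQ(\iota_k\Phi)&=-\sum_kQ(dz^k,\iota_k\Phi)\\
&=-n\Tr(\Theta^{n-1}\wedge\Phi)\\
&=n\Big(\frac1r\Tr\Theta\wedge\Tr\Theta^{n-1}-\Tr\Theta^n\Big).
\end{align*}
The form $\Tr\Theta^j$ represents $j!\,\ch_j^B$, so integration gives the inequality. Equality holds exactly when $\Phi=0$ on $X$, which means that $H$ is projectively flat.
\end{proof}

\section{The Inequalities for the $\sigma_k$ Equations and the $J$-equation}\label{secsigma}

\begin{proof}[Proof of theorem \ref{thmsigmaj}]
For the $\sigma_k$ equation we have $P=x^k-c$, and integrating the trace of the equation gives $c=a_k/a_0$. Hence
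\[
M=\begin{bmatrix}ka_{k-1}&ka_k\\ ka_k&na_1a_k/a_0-(n-k)a_{k+1}\end{bmatrix}.
\]
Lemma \ref{general} gives $a_{k-1}>0$ and $\det M\ge0$, which is the first part.

For the $J$-equation we have $P=cx^n-x^{n-1}$, so $x^2P'-nxP=x^n$. Using $ca_n=a_{n-1}$, we find
\[
M=\begin{bmatrix}nca_{n-1}-(n-1)a_{n-2}&a_{n-1}\\ a_{n-1}&a_n\end{bmatrix},\qquad\det M=(n-1)\big(a_{n-1}^2-a_{n-2}a_n\big).
\]
This is the second part. In both parts the equality case is that of lemma \ref{general}.
\end{proof}

\section{The Inequality for the dHYM Equation}\label{secdhym}

Write $\varepsilon=e^{-\I\theta}$ and $P=\Im\big(\varepsilon(1+\I x)^n\big)$. Then
\begin{equation}\label{derivatives}
P'=n\Re\big(\varepsilon(1+\I x)^{n-1}\big),\qquad xP'-nP=-n\Im\big(\varepsilon(1+\I x)^{n-1}\big).
\end{equation}

\begin{lem}\label{det}
For any solution of the dHYM equation, $\det M=n^2\Im(Z_0\overline{Z_1})$.
\end{lem}

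\begin{proof}
By \eqref{derivatives},
\[
\langle P'\rangle=n\Re(\varepsilon Z_0),\qquad\langle xP'\rangle=n\Re(\varepsilon Z_1),\qquad\langle x^2P'-nxP\rangle=-n\Im(\varepsilon Z_1).
\]
Since $\varepsilon Z=\varepsilon Z_0+\I\varepsilon Z_1$ is real, we also have $\Re(\varepsilon Z_1)=-\Im(\varepsilon Z_0)$. Therefore
\[
\det M=n^2\big(\Im(\varepsilon Z_0)\Re(\varepsilon Z_1)-\Re(\varepsilon Z_0)\Im(\varepsilon Z_1)\big)=n^2\Im\big(\varepsilon Z_0\,\overline{\varepsilon Z_1}\big),
\]
and $|\varepsilon|=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmdhym}]
The inequality \eqref{main} and its equality case follow from lemmas \ref{general} and \ref{det}. For $n=3$ we have
\begin{equation}\label{Zthree}
Z_0=a_0-a_2+2\I a_1,\qquad Z_1=a_1-a_3+2\I a_2.
\end{equation}
Hence $\Im(Z_0\overline{Z_1})=2a_1(a_1-a_3)-2a_2(a_0-a_2)=2(\overline\Delta+\overline\nabla)$.
\end{proof}

If $a_2=a_0/3$ and $a_1>0$, the inequality becomes $a_3\le a_1-2a_0^2/(9a_1)$. This gives the bound in remark \ref{rembmt}.

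\begin{remark}
Replacing $\omega$ by $t\omega$ turns \eqref{bms} into $t^2\overline\Delta+\overline\nabla\ge0$. So if $\overline\Delta>0>\overline\nabla$, a continuity path which starts at the large volume limit cannot be continued with condition $Z$ below the explicit value $t=(-\overline\nabla/\overline\Delta)^{1/2}$.
\end{remark}

\section{The Support Property}\label{secsupport}

To control all of $\ch(E)$, and not only the numbers $a_k$, we use lemma \ref{key} before summing over $k$. For a real $(1,1)$-form $\chi$, let $\|\chi\|$ be the supremum over $X$ of the absolute values of its eigenvalues with respect to $\omega$.

\begin{lem}\label{mass}
If $H$ solves the dHYM equation and satisfies condition $Z$, then every real $(1,1)$-form $\chi$ satisfies
\[
\Big|\int_X\chi\wedge\Tr G^{n-1}\Big|\le\|\chi\|\,|Z|.
\]
\end{lem}

\begin{proof}
At a point, take unitary coordinates with $\chi=\sum\chi_ke_k$. Define real forms of top degree by
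\[
\varepsilon\,e_k\wedge\Tr G^{n-1}=R_k+\I S_k,\qquad nW_k=Q(\iota_k\Theta)\ge0.
\]
By \eqref{Lformula} and \eqref{derivatives}, $Q(dz^k)=nR_k$ and $Q(\iota_k\Theta,dz^k)=-nS_k$. The Cauchy-Schwarz inequality gives $S_k^2\le R_kW_k$, and so
\[
|R_k+\I S_k|\le R_k+W_k.
\]
By lemma \ref{key} and \eqref{derivatives},
\[
\sum_k(R_k+W_k)=\frac1n\Tr\big[P'+x(xP'-nP)\big]_n=\Re\big(\varepsilon\Tr G^n\big).
\]
Thus $|\chi\wedge\Tr G^{n-1}|\le\|\chi\|\Re(\varepsilon\Tr G^n)$. The integral of $\Re(\varepsilon\Tr G^n)$ is $|Z|$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmsupport}]
Let $n=3$ and put $Z_-=Z_0-\I Z_1$. By \eqref{main},
\[
|Z|^2-|Z_-|^2=4\Im(Z_0\overline{Z_1})\ge0.
\]
By \eqref{Zthree},
\[
r\int_X\omega^3=a_0=\Re Z_0+\tfrac12\Im Z_1=\tfrac14\Re(Z+3Z_-)\le|Z|.
\]
Next, $\Tr G^2$ represents $r\omega^2-2\ch_2^B+2\I\,\omega\cdot\ch_1^B$. So for every closed real $(1,1)$-form $\chi$, lemma \ref{mass} gives
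\[
\big|\chi\cdot(r\omega^2-2\ch_2^B)\big|\le\|\chi\||Z|,\qquad2\big|\chi\cdot\omega\cdot\ch_1^B\big|\le\|\chi\||Z|.
\]
Let $[\chi]$ run through a basis of $H^{1,1}(X,\mathbb R)$. By Poincar\'e duality and the bound on $r$, the first estimate bounds $\ch_2^B$ by a constant times $|Z|$. By the hard Lefschetz theorem, the second does the same for $\ch_1^B$. Taking $\chi=\omega$ gives $|a_1|\le|Z|/2$, and then $\Im Z=3a_1-a_3$ gives $|a_3|\le5|Z|/2$. Hence $\|\ch^B\|\le C|Z|$, and multiplication by $e^B$ only changes the constant. The finiteness follows because $6\ch(E)$ lies in the lattice of integral classes.

For the second part, let
\[
Z(t)=\sum_k\binom nk(\I)^ka_k\,t^{n-k}
\]
be the value of $Z$ for the form $t\omega$. Then $t\frac{d}{dt}Z(t)=nZ_0(t)$. Lemma \ref{mass}, applied to the K\"ahler form $t\omega$ with $\chi=t\omega$, gives $|Z_0(t)|\le|Z(t)|$ for $t\ge1$. Integrating this differential inequality, we get
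\[
|Z(t)|\le t^n|Z(1)|\qquad\text{for }t\ge1.
\]
Letting $t\to\infty$ gives $a_0\le|Z(1)|$. The coefficients of a polynomial of degree $n$ are fixed linear combinations of its values at $1,\dots,n+1$, so $|a_k|\le C_n|Z(1)|$.
\end{proof}

We do not know whether the first part of theorem \ref{thmsupport} holds for $n\ge4$.

\section{Inequalities under Condition $E$}\label{secE}

The mechanism in this section is the one of \cite[Lemma 2.5]{Pingali} and \cite[Section 5]{CG}: a quadratic inequality for the curvature forbids a Hermitian matrix to have a kernel, so its sign is constant on connected sets.

Fix a point and a volume form $\eta$, and define $q(\alpha,\beta)\eta=\alpha\wedge\beta\wedge\omega^{n-2}$ on the real $(1,1)$-forms. By the Hodge-Riemann relations, $q$ has exactly one positive direction and is non-degenerate. We use the same formula when the arguments are endomorphism valued.

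\begin{lem}\label{lorentz}
Let $\Psi$ be a self-adjoint endomorphism valued $(1,1)$-form, and let $\gamma$ be a real $(1,1)$-form with $q(\gamma,\gamma)=1$. Then $h=q(\Psi,\gamma)$ is Hermitian and $q(\Psi,\Psi)\le h^2$, with equality only if $\Psi=h\gamma$.
\end{lem}

\begin{proof}
Complete $\gamma$ to a $q$-orthogonal basis by forms $\gamma_i$ with $q(\gamma_i,\gamma_i)=-1$. Then $\Psi=h\gamma+\sum h_i\gamma_i$ with Hermitian coefficients, and $q(\Psi,\Psi)=h^2-\sum h_i^2$.
\end{proof}

\begin{proof}[Proof of the first part of theorem \ref{thmE}]
We take for $\eta$ the volume form in the equation, so that $q(\Theta,\Theta)=\Id$. The set
\[
\mathcal H=\{\gamma:\ q(\gamma,\gamma)=1,\ q(\gamma,\omega)>0\}
\]
is one sheet of a hyperboloid, and hence connected. By lemma \ref{lorentz}, $h(\gamma)=q(\Theta,\gamma)$ satisfies $h(\gamma)^2\ge\Id$ on $\mathcal H$. In unitary coordinates, condition $E$ gives, for every unit vector $v$,
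\[
0<\sum_kQ(dz^k\otimes vv^*)=2(v^*\Theta v)\wedge\omega^{n-1}.
\]
So $h(\gamma)$ is positive definite when $\gamma$ is proportional to $\omega$. By connectedness, $h(\gamma)\ge\Id$ on all of $\mathcal H$.

Taking traces, we see that $\chi=\frac1r\Tr\Theta$ satisfies $q(\chi,\gamma)\ge1$ for all $\gamma\in\mathcal H$. The infimum of $q(\chi,\cdot)$ over $\mathcal H$ equals $\sqrt{q(\chi,\chi)}$ if $\chi$ is a positive multiple of a point of $\mathcal H$, and is at most zero otherwise. Hence $q(\chi,\chi)\ge1$, that is,
\[
(\Tr\Theta)^2\wedge\omega^{n-2}\ge r^2\eta=r\Tr\Theta^2\wedge\omega^{n-2}.
\]
Integration gives \eqref{bog}, because $(\ch_1^B)^2-2r\,\ch_2^B=2rc_2-(r-1)c_1^2$.

If equality holds, then $\chi\in\mathcal H$ and $\Tr h(\chi)=r$ at every point. So $h(\chi)=\Id$, and lemma \ref{lorentz} gives $\Theta=\chi\Id$. The converse is clear.
\end{proof}

For the dHYM equation on a threefold, the quadratic inequality is provided by condition $E$ itself.

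\begin{proof}[Proof of the second part of theorem \ref{thmE}]
Put $\tau=\tan\theta$ and $\Psi=\Theta-\tau\omega\Id$. Since $\cos\theta<0$,
\[
P=|\cos\theta|\big((x-\tau)^3-3(1+\tau^2)(x-\tau)\big)+\text{constant}.
\]
Therefore
\[
L(\xi)=|\cos\theta|\big(\Psi^2\wedge\xi+\Psi\wedge\xi\wedge\Psi+\xi\wedge\Psi^2-3(1+\tau^2)\omega^2\wedge\xi\big).
\]
Let $v$ be a unit eigenvector of $\frac13\Lambda_\omega\Theta$ with eigenvalue $\mu$. Adding the inequalities $Q(dz^k\otimes vv^*)>0$ in unitary coordinates, we get
\[
\omega\wedge\big(2v^*\Psi^2v+(v^*\Psi v)^2\big)>3(1+\tau^2)\omega^3.
\]
We apply lemma \ref{lorentz}, with $\eta=\omega^3$ and $\gamma=\omega$, to $\Psi$ and to the scalar form $v^*\Psi v$. It shows that the left side is at most $3(\mu-\tau)^2\omega^3$. Thus $|\mu-\tau|>\sqrt{1+\tau^2}$, and in particular $\mu\ne0$.

If $\Lambda_\omega\Theta$ is positive, then every eigenvalue satisfies $\mu>\tau+\sqrt{1+\tau^2}>\max(\tau,0)$. Taking the trace and integrating, we obtain $3a_1>\tau a_0$. Finally, $a_0-3a_2=|Z|\cos\theta$ and $3a_1-a_3=|Z|\sin\theta$, so
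\[
9a_1a_2-a_0a_3=|Z|\,|\cos\theta|\,(3a_1-\tau a_0)>0.
\]
This is \eqref{cxy} for $\ch^B$.
\end{proof}

\section{Sharpness and a Counter Example under Condition $E$}\label{seccounter}

In this section $n\ge3$, $X=\mathbb P^n$, and $E=T\mathbb P^n$ carries the Fubini-Study metric. We take $\omega=t\omega_{FS}$ and $B=\beta\omega_{FS}$, and write $V=\int_X\omega^n$. By homogeneity it is enough to work at one point. In unitary coordinates and the corresponding frame of $E$, the curvature is
\[
\Theta=x_1\omega\Id+b\,\Pi,\qquad\Pi=\sum_{i,j}E_{ij}\,\I dz^i\wedge d\bar z^j,
\]
where $E_{ij}$ are the elementary matrices and
\[
x_1=\frac{1-\beta}t,\qquad x_0=-\frac\beta t,\qquad b=x_1-x_0=\frac1t.
\]
For $n=3$ this is the fully symmetric case of the ansatz of \cite[Section 3]{CG}. Pingali \cite{Pingali} observed that this metric solves the vbMA equation.

One checks directly that $\Pi^2=-\omega\wedge\Pi$ and $n\,\Pi\wedge\omega^{n-1}=\omega^n\Id$. Hence
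\begin{equation}\label{powers}
\Theta^j=x_1^j\omega^j\Id+(x_1^j-x_0^j)\,\omega^{j-1}\wedge\Pi\qquad(j\ge1).
\end{equation}
It follows that $[p]_n$ is a constant multiple of $\omega^n\Id$, and that
\begin{equation}\label{measure}
\langle p\rangle=\big((n+1)p(x_1)-p(x_0)\big)V.
\end{equation}
So the metric solves $[P]_n=0$ whenever $\langle P\rangle=0$. In particular it solves the dHYM equation whenever $Z\ne0$.

\begin{lem}\label{spectrum}
Suppose that $\langle P\rangle=0$, and put $D=(P(x_1)-P(x_0))/b$. Assume that $\langle P'\rangle>0$ and that
\[
N_+=nP'(x_1)-D\qquad\text{and}\qquad N_-=(n^2-2)P'(x_1)-(3n-2)D+2P'(x_0)
\]
are positive. If $\det M>0$, then condition $Z$ holds. If $\det M=0$, then condition $E$ holds.
\end{lem}

\begin{proof}
Let $T$ be the tangent space at the point. The form $Q$ on $T\otimes T^*\otimes T^*$ is invariant under $U(n)$. We decompose this space as $U_+\oplus U_-\oplus U_0$. Here $U_+$ and $U_-$ consist of the trace-free tensors which are respectively symmetric and antisymmetric in the two factors $T^*$. The summand $U_0\cong T^*\otimes\mathbb C^2$ is spanned by the forms $dz^k$ and $\iota_k\Theta$. The representations $U_+$, $U_-$ and $T^*$ are irreducible and pairwise non-isomorphic. By Schur's lemma the decomposition is $Q$-orthogonal, and the sign of $Q$ on $U_\pm$ can be read off from one vector.

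By \eqref{powers},
\[
L(\xi)=D_0\,\omega^{n-1}\wedge\xi+D_1\,\omega^{n-2}\wedge(\Pi\wedge\xi+\xi\wedge\Pi)+D_2\,\omega^{n-3}\wedge\Pi\wedge\xi\wedge\Pi,
\]
where $D_0=P'(x_1)$, $D_1=P'(x_1)-D$ and $D_2=P'(x_1)-2D+P'(x_0)$. Below we drop the volume form $e_1\wedge\dots\wedge e_n$.

For $\xi=E_{12}dz^2\in U_+$ we have $\I\xi\wedge\xi^*=E_{11}e_2$ and $\xi\wedge\Pi\wedge\xi^*=0$. Since the $(1,1)$ entry of $\Pi$ is $e_1$,
\[
Q(\xi)=(n-1)!\,D_0+(n-2)!\,D_1=(n-2)!\,N_+.
\]
For $\xi=E_{12}dz^3-E_{13}dz^2\in U_-$ we have
\[
\I\xi\wedge\xi^*=E_{11}(e_2+e_3),\qquad\I\xi\wedge\Pi\wedge\xi^*=4E_{11}\,e_2\wedge e_3.
\]
Hence
\[
Q(\xi)=2(n-1)!\,D_0+6(n-2)!\,D_1+4(n-3)!\,D_2=2(n-3)!\,N_-.
\]
On $U_0$, Schur's lemma shows that $Q$ is the tensor product of the standard form on $T^*$ with a $2\times2$ matrix. By lemma \ref{key} and homogeneity, this matrix is a positive multiple of $M$. So $Q$ is positive definite if $\det M>0$.

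If $\det M=0$, then $Q$ is positive semidefinite, and its kernel is spanned by the forms $\iota_k(\Theta-\lambda\omega\Id)$ with $\lambda=\langle xP'\rangle/\langle P'\rangle$. Up to scaling and the action of $U(n)$, every non-zero element of the kernel equals
\[
(x_1-\lambda)\,dz^1\otimes\Id+b\sum_jE_{j1}\,dz^j.
\]
The coefficients of $dz^2$ and $dz^3$ are linearly independent, so this element is not of the form $\alpha\otimes g$. Hence condition $E$ holds.
\end{proof}

We now specialise to the dHYM equation. Put $u=1+\I x_1$ and $w=1+\I x_0$. By \eqref{measure},
\[
Z_0=\big((n+1)u^{n-1}-w^{n-1}\big)V,\qquad Z_1=\big((n+1)x_1u^{n-1}-x_0w^{n-1}\big)V,
\]
and therefore
\begin{equation}\label{wronskian}
\Im(Z_0\overline{Z_1})=(n+1)\,b\,V^2\,\Im\big((u\bar w)^{n-1}\big).
\end{equation}
For $n=3$, \eqref{measure} also gives
\begin{equation}\label{three}
\overline\Delta=4b^2V^2,\qquad\overline\nabla=4x_0x_1b^2V^2.
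\end{equation}

\begin{proof}[Proof of theorem \ref{thmsharp}]
Here $\beta=\frac12$, so $x_1=-x_0=\frac1{2t}$. Write $u=\rho e^{\I\varphi}$ and $w=\bar u$, where $\tan\varphi=\frac1{2t}$ and $0<\varphi<\frac\pi2$. The range $t\ge t_n$ corresponds to $0<\varphi\le\frac\pi{2n-2}$. We have
\[
Z=\rho^n\big(n\cos n\varphi+\I(n+2)\sin n\varphi\big)V\ne0,
\]
so the metric solves the dHYM equation for every $t$. Moreover, for some $\kappa>0$,
\[
n\rho^{n-1}\varepsilon=\kappa\big((n+1)e^{-\I n\varphi}-e^{\I n\varphi}\big).
\]
Put $y_j=\cos(2j-1)\varphi$. From \eqref{derivatives} we get
\[
P'(x_1)=\kappa\big((n+1)y_1-y_n\big),\qquad P'(x_0)=\kappa\big((n+1)y_n-y_1\big).
\]
Since $u-w=\I b$, we also get
\[
D=\Re\Big(\varepsilon\,\frac{u^n-w^n}{u-w}\Big)=\kappa\,\frac{\cos n\varphi\,\sin n\varphi}{\sin\varphi}=\kappa\sum_{j=1}^ny_j.
\]

Suppose that $t\ge t_n$. Then $y_1>0$, and $y_j\le y_1$ for $1\le j\le n$ because $2n\varphi<2\pi$. The quantities $N_+$, $N_-$ and $\langle P'\rangle$ are linear in $y_1,\dots,y_n$, and the coefficients of $y_2,\dots,y_n$ are non-positive. (The coefficient of $y_n$ in $N_-$ is $-(n^2+n-6)\kappa$.) So we obtain lower bounds by replacing every $y_j$ with $y_1$:
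\[
N_+\ge n(n-1)\kappa y_1,\qquad N_-\ge n(n-1)(n-2)\kappa y_1,\qquad\langle P'\rangle\ge n^2\kappa y_1V.
\]
All three are positive. By lemma \ref{det} and \eqref{wronskian}, $\det M$ and $\Im(Z_0\overline{Z_1})$ have the sign of $\sin(2n-2)\varphi$. They are positive for $t>t_n$, zero for $t=t_n$, and negative for $t$ slightly smaller than $t_n$.

By lemma \ref{spectrum}, condition $Z$ holds for $t>t_n$, and condition $E$ holds for $t=t_n$. The decomposable forms of unit norm form a compact set, so condition $E$ persists for $t$ near $t_n$. This proves the first two parts.

For $n=3$ we have $t_3=\frac12$, and \eqref{three} gives
\[
K\overline\Delta+\overline\nabla=4b^2V^2\Big(K-\frac1{4t^2}\Big).
\]
If $K<1$, this is negative for $t$ slightly larger than $t_3$.
\end{proof}

\begin{remark}\label{remeighteen}
The constant $\frac1{18}$ of remark \ref{rembmt} fails on the same bundle. Take $n=3$, $t=\frac8{11}$ and $\beta=\frac6{11}$, so that $x_1=\frac58$ and $x_0=-\frac34$. Then
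\[
(a_0,a_1,a_2,a_3)=\Big(3,\frac{13}4,1,\frac{179}{128}\Big)V.
\]
Thus $\omega\cdot\ch_2^B=r\omega^3/6$, $\theta=\frac\pi2$ and $P=3x^2-1$. The numbers
\[
N_+=15x_1-3x_0,\qquad N_-=21x_1-9x_0,\qquad\langle P'\rangle=6a_1,\qquad1+x_0x_1
\]
are all positive, so condition $Z$ holds by lemma \ref{det}, \eqref{three} and lemma \ref{spectrum}. However, $a_3>a_1/3$, which means that $\ch_3^B>\frac1{18}\,\omega^2\cdot\ch_1^B$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BP} A. N. Ballal and V. P. Pingali. Positivity properties of the vector bundle Monge-Amp\`ere equation. arXiv:2409.00321.
\bibitem{BMS} A. Bayer, E. Macr\`i and P. Stellari. The space of stability conditions on abelian threefolds, and on some Calabi-Yau threefolds. \emph{Invent. Math.} 206 (2016), 869--933.
\bibitem{BMT} A. Bayer, E. Macr\`i and Y. Toda. Bridgeland stability conditions on threefolds I: Bogomolov-Gieseker type inequalities. \emph{J. Algebraic Geom.} 23 (2014), 117--163.
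\bibitem{CG} G. Chen and K. Ghosh. On the ellipticity of generalised Monge-Amp\`ere equations on vector bundles. arXiv:2604.21273.
\bibitem{CXY} T. C. Collins, D. Xie and S.-T. Yau. The deformed Hermitian-Yang-Mills equation in geometry and physics. arXiv:1712.00893.
\bibitem{CY} T. C. Collins and S.-T. Yau. Moment maps, nonlinear PDE, and stability in mirror symmetry. arXiv:1811.04824.
\bibitem{DNST} R. Delloque, A. Napame, C. Scarpa and C. Tipler. Polynomial stability conditions for vector bundles: positivity, equivariance and blow-ups. arXiv:2506.23842.
\bibitem{DMS} R. Dervan, J. B. McCarthy and L. M. Sektnan. $Z$-critical connections and Bridgeland stability conditions. \emph{Camb. J. Math.} 12 (2024).
\bibitem{Donaldson} S. K. Donaldson. Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles. \emph{Proc. London Math. Soc.} 50 (1985), 1--26.
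\bibitem{HJ} X. Han and X. Jin. Chern number inequalities of deformed Hermitian-Yang-Mills metrics on four dimensional K\"ahler manifolds. arXiv:2008.06862.
\bibitem{KS} J. Keller and C. Scarpa. $Z$-critical equations for holomorphic vector bundles on K\"ahler surfaces. arXiv:2405.03312.
\bibitem{KoSo} M. Kontsevich and Y. Soibelman. Stability structures, motivic Donaldson-Thomas invariants and cluster transformations. arXiv:0811.2435.
\bibitem{Lubke} M. L\"ubke. Chernklassen von Hermite-Einstein-Vektorb\"undeln. \emph{Math. Ann.} 260 (1982), 133--141.
\bibitem{Pingali} V. P. Pingali. A vector bundle version of the Monge-Amp\`ere equation. \emph{Adv. Math.} 360 (2020), 106921. arXiv:1804.03934.
\bibitem{Schmidt} B. Schmidt. Counterexample to the generalized Bogomolov-Gieseker inequality for threefolds. \emph{Int. Math. Res. Not.} (2017), 2562--2566.
\bibitem{Takahashi} R. Takahashi. $J$-equation on holomorphic vector bundles. arXiv:2112.00550.
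\bibitem{UY} K. Uhlenbeck and S.-T. Yau. On the existence of Hermitian-Yang-Mills connections in stable vector bundles. \emph{Comm. Pure Appl. Math.} 39 (1986), S257--S293.
\bibitem{Yau} S.-T. Yau. Calabi's conjecture and some new results in algebraic geometry. \emph{Proc. Nat. Acad. Sci. U.S.A.} 74 (1977), 1798--1799.
\bibitem{ZZ} C. Zhang and X. Zhang. Generalized Donaldson's functionals and related nonlinear partial differential equations. \emph{Calc. Var. Partial Differential Equations} 61 (2022).
\end{thebibliography}

\end{document}
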